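# Nodal domains of Anderson eigenfunctions: volume growth and fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of nodal domains of a chaotic or disordered wave is expected to have mean and variance proportional to the volume. Most rigorous results in this direction concern Gaussian random waves rather than eigenfunctions of a random operator. We prove lower bounds of the predicted order for the eigenfunctions of the Anderson model on a box of $n$ sites, when the potential has an everywhere positive density. In every dimension $d\ge2$, outside an event of exponentially small probability, each bulk eigenfunction $\psi_k$ has between $cn$ and $k-cn$ nodal domains. In dimension two, the nodal count at a given energy takes no value with probability larger than $C/\sqrt n$, so its variance is at least $cn$. The results hold at every disorder strength and use neither localization nor delocalization.

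## 1. Introduction

A nodal domain of a real function is a maximal connected set on which it has a constant sign. Courant's theorem says that the $k$-th eigenfunction of a Schrödinger operator has at most $k$ nodal domains, and this remains true on graphs [DGLS]. No comparable lower bound holds in general. It is widely believed that a typical eigenfunction nevertheless has of the order of $k$ nodal domains, and that this number fluctuates like a sum of weakly dependent local terms. We address both questions for the standard lattice model of a disordered medium.

### 1.1. On the random wave prediction

Blum, Gnutzmann and Smilansky [BGS] proposed the distribution of the nodal count as a signature of quantum chaos. Using an analogy with percolation, Bogomolny and Schmit [BS] predicted that its mean and variance both grow linearly.

For random spherical harmonics, Nazarov and Sodin proved that the mean has the predicted order [NS1], and that the variance grows at least like a positive power of the degree [NS2]. Beliaev, McAuley and Muirhead [BMM] proved variance lower bounds for non-zero levels of the random plane wave. These arguments rely on the wave being Gaussian. An eigenfunction of a random operator is instead a non-linear and non-local function of the underlying independent variables.

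### 1.2. The Anderson model: terminology and notations

Let $d\ge2$, $L\geq 2$, $\Lambda=\{1,\dots,L\}^d$ and $n=L^d$. Let $A$ be the nearest-neighbor adjacency matrix of $\Lambda$, and set
$$H=-A+\operatorname{diag}(V_x)_{x\in\Lambda}.$$

**Assumption A.** The $V_x$ are i.i.d. Their density $\rho$ is continuous and strictly positive, and $\rho(v)\le C(1+|v|)^{-1-\delta}$ for some $\delta\in(0,1)$.

Gaussian and Cauchy potentials of any width satisfy this assumption, which is in force throughout.

Almost surely the eigenvalues $E_1<\dots<E_n$ are simple and the normalized eigenvectors $\psi_k$ vanish nowhere (Fact A.1). For a nowhere vanishing $f$, we call $\nu(f)$ the number of components left after deleting all edges $xy$ with $f_xf_y<0$.

### 1.3. Motivation: what is known for actual eigenfunctions

On a graph with $\beta$ independent cycles, Berkolaiko [Be] proved $\nu(\psi_k)\ge k-\beta$. On our box $\beta\sim(d-1)n$, so this gives no information for $k\le(1-\varepsilon)n$.

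The correct order of growth is known for generic eigenfunctions of the flat torus [Bo, BW], where arithmetic allows a comparison with Gaussian waves. On random regular graphs, eigenvectors of sufficiently high energy have at least $n/\operatorname{polylog}n$ nodal domains [GMMS]. On dense random graphs the count is bounded [DLL]. For metric graphs, Alon, Band and Berkolaiko [ABB] conjectured linear growth of the variance and proved it for some special families. We are not aware of lower bounds of the predicted order for the Anderson model in dimension $d\geq2$, for either the count or its variance.

### 1.4. Our contribution

We first show that every open local pattern appears with positive density in every bulk eigenfunction (Theorem 2.2). It follows that, with probability at least $1-Ce^{-cn}$,
$$cn\le\nu(\psi_k)\le k-cn\qquad\text{for all }\varepsilon n\le k\le(1-\varepsilon)n .$$
So Courant's bound has the right order. As in Pleijel's theorem [Pl], it does not have the right constant.

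Next we show that, for $d=2$, every atom of the law of $\nu$ at a fixed energy has mass $O(n^{-1/2})$ (Theorem 3.2). This is the size suggested by a Gaussian law with variance proportional to $n$. In particular, the variance is at least of order $n$.

These results give the lower half of the lattice version of the prediction in [BS]. We do not prove an upper bound on the variance or the convergence of $\nu/n$. Our fluctuation result is planar, and compactly supported potentials are not covered.

The proofs take the eigenfunction as the integration variable in place of the potential. This substitution goes back to Kunz and Souillard [KS] in one dimension, and a version for positive solutions on general graphs appears in [STZ]. The resulting density is a product of local factors and the absolute value of one determinant.

As in [NS1], we create nodal domains in many disjoint cells. As in [NS2], we draw fluctuations from saddles at which the function is close to zero. The difficulty is that the determinant couples all the cells and could make their contributions cancel. We show that a square root of the determinant satisfies, in the variables of each cell, a linear differential equation that does not depend on the other cells. This yields an exact orthogonality, which takes the place of independence.

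### 1.5. Organization of the paper

Section 2 describes the law of an eigenfunction and proves the results on volume growth. Section 3 treats fluctuations. Appendix A contains two general estimates, and Appendix B constructs the differential equation.

**Notations.** We fix $E_0>0$. Constants $c,C>0$ may depend on $d,\rho,E_0$ and on other parameters fixed in a statement, but never on $L$. We write $x\sim y$ for neighbors, $H^o$ for the restriction of $H$ to $\Lambda\setminus\{o\}$, and $|J|$ for the Lebesgue measure of $J\subset\mathbb R$.

## 2. Theory

### 2.1. The law of an eigenfunction at a fixed energy

Fix $o\in\Lambda$ and $E\in\mathbb R$. A nowhere vanishing $f$ with $f_o=1$ solves $Hf=Ef$ for exactly one potential, namely
$$V_x=E+(Af)_x/f_x. \tag{1}$$
With $V$ given by (1), define a measure on such functions by
$$d\mu_{o,E}(f)=|\det(H^o-E)|\prod_{x\in\Lambda}\rho(V_x)\prod_{x\ne o}\frac{df_x}{|f_x|}. \tag{2}$$

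**Lemma 2.1.** *Let $\Phi(E,f)\ge0$ be measurable and invariant under multiplication of $f$ by non-zero scalars. Then*
$$\mathbb E\sum_k\Phi(E_k,\psi_k)=\sum_{o\in\Lambda}\int_{\mathbb R}\int\Phi(E,f)\,d\mu_{o,E}(f)\,dE. \tag{3}$$
*For $|E|\le E_0$, the total mass of $\mu_{o,E}$ lies in $[c,\|\rho\|_\infty]$.*

*Proof.* Let $b$ be the indicator of the neighbors of $o$. Given $(V_x)_{x\neq o}$, put $f_o=1$, and $f=(H^o-E)^{-1}b$ elsewhere. Each $f_x$ is a rational function of the potential. It is positive when all the $V_y$ are large, by the Neumann series. Hence $f$ is almost surely defined and nowhere zero.

The inverse of this map is (1) for $x\neq o$. Differentiating gives $(H^o-E)\,df+\operatorname{diag}(f)\,dV=0$. The Jacobian of the inverse is therefore $|\det(H^o-E)|/\prod|f_x|$ in absolute value. Consequently,
$$\int\Phi\,d\mu_{o,E}=\mathbb E\big[\rho(g(E))\,\Phi(E,f)\big],\qquad g(E)=E+\langle b,(H^o-E)^{-1}b\rangle. \tag{4}$$

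Almost surely $H$ and $H^o$ have no common eigenvalue, by Fact A.1 and the identity $\det(H^o-E_k)=\psi_k(o)^2\prod_{j\ne k}(E_j-E_k)$. The eigenvalues of $H$ are then the solutions of $g(E)=V_o$, and $g'(E_k)=\|f\|^2=\psi_k(o)^{-2}$. Integrate (4) over $E$ and substitute $v=g(E)$. The result is $\mathbb E\sum_k\psi_k(o)^2\Phi(E_k,\psi_k)$. Summing over $o$ proves (3). This step is the usual spectral averaging [SW].

The upper bound on the mass is clear from (4). For the lower bound we use the a priori fractional moment estimate [AM, Gr]: for i.i.d. potentials with bounded density, $\mathbb E|(H^o-E)^{-1}(x,y)|^{1/2}\le C$, uniformly in the volume, $E$, $x$ and $y$. Thus $|g(E)|\le C$ with probability at least $1/2$, and $\rho$ is bounded below on $[-C,C]$. ∎

We will also use the identity
$$\langle f\lambda,(H-E)f\lambda\rangle=\sum_{\{x,y\}:\,x\sim y}f_xf_y(\lambda_x-\lambda_y)^2, \tag{5}$$
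which follows from (1). Here $f\lambda$ is the pointwise product. By (5) and the matrix-tree theorem,
$$\det(H^o-E)=P(f)\prod_{x\neq o}f_x^{-2},\qquad P(f)=\sum_{T}\prod_x f_x^{\deg_T(x)}, \tag{6}$$
where $T$ runs over the spanning trees of $\Lambda$. In particular, $P$ has degree at most $2d$ in each variable.

### 2.2. Positive density of local patterns

Let $B\subset\{-r,\dots,r\}^d$. A *pattern* is a non-empty open set $\mathcal U\subset\mathbb R^B$ that is invariant under multiplication by non-zero scalars. We say that $f$ *displays* $\mathcal U$ at $x$ if $(f_{x+y})_{y\in B}\in\mathcal U$.

Call $x+\{-r,\dots,r\}^d$ the *inner cube* of $x$, and $x+\{-r-2,\dots,r+2\}^d$ its *outer cube*. Let $\mathcal X_o$ be the set of $x\in(2r+5)\mathbb Z^d$ whose outer cube lies in $\Lambda\setminus\{o\}$. These outer cubes are disjoint, and $|\mathcal X_o|\ge cn$ for large $L$.

**Theorem 2.2.** *For every pattern $\mathcal U$, every $o\in\Lambda$ and every $|E|\le E_0$,*
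$$\mu_{o,E}\big(f\text{ displays }\mathcal U\text{ at fewer than }cn\text{ points of }\mathcal X_o\big)\le Ce^{-cn}. \tag{7}$$
*Hence, with probability at least $1-Ce^{-cn}$, every $\psi_k$ with $|E_k|\le E_0$ displays $\mathcal U$ on at least $cn$ disjoint translates of $B$.*

*Proof.* We may assume that $L$ is large and that $B=\{-r,\dots,r\}^d$. For $x\in\mathcal X_o$, let $a_x$ be the value of $|f|$ at a specified corner of the outer cube. Call $x$ *tame* if $K^{-1}\le|f|/a_x\le K$ throughout the outer cube.

By Lemma A.2, outside a set of measure $e^{-n}$, the absolute increments of $\log|f|$ over all edges sum to at most $K_0n$. Markov's inequality then shows that at least half of the points of $\mathcal X_o$ are tame, if $K$ is a large constant. Enlarge $K$ so that $\mathcal U$ meets the interior of
$$\mathcal K=\{y\in\mathbb R^B:K^{-1}\le|y_u|\le K\text{ for all }u\}.$$

Normalize $\mu_{o,E}$. Condition on the set of tame points and on the values of $f$ outside their inner cubes. Fix a tame $x$, and condition further on all the other inner cubes. By (2) and (6), the values $y$ of $f/a_x$ on the inner cube of $x$ have a density on $\mathcal K$ proportional to
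$$|p(y)|\,W(y).$$
Here $p$ is a non-zero polynomial of degree at most $2d$ in each variable. The function $W$ is the product of the factors $|y_u|^{-3}$ and of the factors $\rho(V_u)$ with $u$ within distance one of the inner cube. For these $u$ we have $|V_u|\le E_0+2dK^2$, so $c\le W\le C$.

All norms on a finite-dimensional space of polynomials are equivalent. Therefore
$$\int_{\mathcal U\cap\mathcal K}|p|\ge c\int_{\mathcal K}|p|.$$
So each tame point displays $\mathcal U$ with conditional probability at least $c$, whatever the values in the other cubes. The number of tame points that display $\mathcal U$ thus dominates a binomial variable, and Chernoff's bound gives (7). The last assertion follows from (3) and Markov's inequality. ∎

#### 2.2.1. Consequences of Theorem 2.2

**Corollary 2.3.** *Fix $\varepsilon>0$. With probability at least $1-Ce^{-cn}$,*
$$cn\le\nu(\psi_k)\le k-cn\qquad\text{for all }\varepsilon n\le k\le(1-\varepsilon)n.$$

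*Proof.* By Weyl's inequality, $E_k$ is within $2d$ of the $k$-th smallest value of the potential. So, for a suitable $E_0$, all the eigenvalues in question lie in $[-E_0,E_0]$ outside an event of probability $Ce^{-cn}$.

Put $a=0$, $b=e_1$, $a'=e_2$ and $b'=e_1+e_2$. Consider the pattern in which $\{a,b\}$ is a nodal domain and
$$\min(|f_{a'}|,|f_{b'}|)>2\max(|f_a|,|f_b|).$$
By Theorem 2.2, $f=\psi_k$ has $N\ge cn$ disjoint copies of this pattern. This proves the lower bound.

Now let $\lambda$ be constant on each nodal domain, except that $\lambda_a$ and $\lambda_b$ may differ in each of the $N$ copies. These functions form a space of dimension $\nu(f)+N$. In (5), only the $N$ edges $ab$ can contribute positively. In each copy $\lambda_{a'}=\lambda_{b'}$, so
$$f_af_b(\lambda_a-\lambda_b)^2\le|f_af_{a'}|(\lambda_a-\lambda_{a'})^2+|f_bf_{b'}|(\lambda_b-\lambda_{b'})^2.$$
The edges $aa'$ and $bb'$ therefore compensate for $ab$. Hence $H-E_k$ is non-positive on a space of dimension $\nu(f)+N$. Since $E_k$ is simple, the min-max principle gives $\nu(f)+N\le k$. ∎

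**Corollary 2.4.** *Let $S\subset\mathbb Z^d$ be finite, non-empty and connected. With probability at least $1-Ce^{-cn}$, every $\psi_k$ with $|E_k|\le E_0$ has at least $cn$ nodal domains that are translates of $S$.*

*Proof.* Apply Theorem 2.2 to the pattern with one sign on $S$ and the opposite sign on its outer vertex boundary. ∎

## 3. Fluctuations: the planar case

In this section $d=2$. The conditional lower bounds used above do not imply fluctuations, because the events in different cells could be strongly negatively correlated. We need a cell with more structure.

### 3.1. On a cell containing a saddle

Let $S_j=\{x\in\mathbb Z^2:|x|_1=j\}$ and $D=S_0\cup S_1\cup S_2\cup S_3$. We describe $f|_D$ by the coordinates $\eta=(t,s,y)$, where
$$t=f_0,\qquad s=(Af)_0/f_0,\qquad y=(f_x)_{x\in D\setminus\{0,e_2\}}.$$
The value $f_{e_2}$ is recovered from $\sum_{v\in S_1}f_v=st$. This defines $f|_D$ at $t=0$ as well. We write $\theta=f|_{S_4}$.

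Let $\mathcal E$ be the set of edges with both ends in $S_1\cup\dots\cup S_4$. After the substitution $\varphi=t\lambda_0$, the edges that meet $D$ contribute to (5) the form
$$Q(\lambda,\varphi)=\sum_{xy\in\mathcal E}f_xf_y(\lambda_x-\lambda_y)^2+s\varphi^2-2\varphi\sum_{v\in S_1}f_v\lambda_v+t\sum_{v\in S_1}f_v\lambda_v^2. \tag{8}$$
Its coefficients are polynomials in $(\eta,\theta)$. It is invariant under $(\lambda,\varphi)\mapsto(\lambda+u,\varphi+tu)$ for scalars $u$.

Call $\varphi$ and $(\lambda_x)_{x\in D\setminus\{0\}}$ the *inner variables*, and let $\Delta(\eta,\theta)$ be the determinant of the corresponding block of $Q$. Where $\Delta\ne0$, the Schur complement of this block is a form in $\lambda|_{S_4}$ that is invariant under adding constants. We identify $\mathbb R^{S_4}$ modulo constants with $\mathbb R^{15}$ and write this form as
$$q(\zeta)=\zeta^{\mathsf T}m(\eta,\theta)\zeta.$$

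For a real symmetric matrix $Y$ with eigenvalues $\gamma_j$, set $\sqrt{\det Y}=\prod_j\sqrt{\gamma_j}$, with the convention $\sqrt{-u}=i\sqrt u$ for $u\geq0$. This is a continuous function of $Y$. Finally, let $\chi(\eta)=\mathbf 1_{\{t>0\}}$.

The next proposition is proved in Appendix B.

**Proposition 3.1.** *There are an open ball $U$ centered at a point $\eta^*$ with $t=0$, a closed ball $\Theta$ of positive radius centered at a point $\theta^*$ with $\theta^*_{(4,0)}=1$, closed subspaces $\mathcal S_\theta\subset L^2(U;\mathbb C)$ for $\theta\in\Theta$, and a constant $\kappa>0$, such that:*

1. *On $\overline U\times\Theta$ we have $\Delta\ne0$. Moreover, $f<0$ at $\pm e_1$, and $f>0$ at all other sites of $S_1\cup\dots\cup S_4$.*
2. *Let $\theta\in\Theta$, let $X$ be a real symmetric matrix of any size $N$, and let $T:\mathbb R^N\to\mathbb R^{15}$ be linear and onto. Then $F(\eta)=\sqrt{\det(X+T^{\mathsf T}m(\eta,\theta)T)}$ satisfies*
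$$F\in\mathcal S_\theta,\qquad\operatorname{dist}(\chi F,\mathcal S_\theta)\ge\kappa\|F\|. \tag{9}$$

In our application $X$ represents the rest of the box. What matters is that neither $\mathcal S_\theta$ nor $\kappa$ depends on it.

### 3.2. Anti-concentration of the nodal count

**Theorem 3.2.** *Let $d=2$. For all $o\in\Lambda$, $|E|\le E_0$ and $j\in\mathbb Z$,*
$$\mu_{o,E}(\nu=j)\le Cn^{-1/2}. \tag{10}$$
*Consequently, for every Borel set $J\subset[-E_0,E_0]$ and every measurable $h:J\to\mathbb Z$,*
$$\mathbb E\,\#\{k:E_k\in J,\ \nu(\psi_k)=h(E_k)\}\le\frac C{\sqrt n}\,\mathbb E\,\#\{k:E_k\in J\}.$$

*Proof.* The second statement follows from the first and Lemma 2.1. We prove (10) in three steps.

**• Conditioning.** Consider the following pattern on $S_0\cup\dots\cup S_5$. We require $f_0\ne0$ and $f_{(4,0)}\ne0$. After dividing $f$ by $f_{(4,0)}$, we require $\eta\in U$, $\theta\in\operatorname{int}\Theta$, and $|f|<1$ on $S_5$.

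Let $\mathcal G$ be the set of points of $\mathcal X_o$ at which $f$ displays this pattern, and let $g=|\mathcal G|$. By (7) we may discard the event $g<cn$.

Normalize $\mu_{o,E}$, and condition on $\mathcal G$ and on the values of $f$ outside $\bigcup_{x\in\mathcal G}(x+D)$. We write $\mathbf P$ for the conditional law. For $x\in\mathcal G$, put $a_x=f_{x+(4,0)}$, and let $(\eta_x,\theta_x)$ be the coordinates of $f_{x+\cdot}/a_x$. Then $a_x$ and $\theta_x$ are fixed, while $(\eta_x)_{x\in\mathcal G}$ ranges over $U^{\mathcal G}$, up to a null set.

By Proposition 3.1(1), only the signs at the centers $x\in\mathcal G$ can vary. If $t_x>0$, the sites $x\pm e_1$ form two nodal domains of one site each. If $t_x<0$, they merge through $x$ into a single domain. In both cases the remaining sites within distance four of $x$ belong to one domain. Hence
$$\nu=\nu_0+Z,\qquad Z=\sum_{x\in\mathcal G}\chi_x,\qquad\chi_x=\chi(\eta_x), \tag{11}$$
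where $\nu_0$ is fixed by the conditioning.

**• The conditional density.** Use (5) with $\lambda_o=0$, and eliminate the inner variables of each cell by a Schur complement. We obtain
$$|\det(H^o-E)|\ \propto\ |F|^2\prod_{x\in\mathcal G}\Big(|\Delta(\eta_x,\theta_x)|\prod_{u\in D\setminus\{0\}}|f_{x+u}/a_x|^{-2}\Big),$$
where
$$F=\sqrt{\det\Big(X+\sum_{x\in\mathcal G}T_x^{\mathsf T}m(\eta_x,\theta_x)T_x\Big)}.$$
Here $X$ comes from the edges that meet no set $x+D$ with $x\in\mathcal G$, so it is fixed. The map $T_x$ restricts $\lambda$ to $x+S_4$, reduces modulo constants, and multiplies by $|a_x|$. It is onto.

In the normalized coordinates of a cell, $df_0\,df_{e_2}/|f_0|=dt\,ds$, and the potential at the center is $E+s$. So (2) has no singularity at $t=0$. Therefore
$$d\mathbf P\ \propto\ |F|^2\prod_{x\in\mathcal G}W_x(\eta_x)\,d\eta_x,$$
with
$$W_x=|\Delta(\eta_x,\theta_x)|\prod_{u\in D\setminus\{0\}}|f_{x+u}/a_x|^{-3}\prod_{|u|_1\le4}\rho(V_{x+u}).$$
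The potentials that appear in $W_x$ are uniformly bounded. By Proposition 3.1(1) and Assumption A, we get $c\le W_x\le C$.

**• Orthogonality.** Work in $\mathcal H=\bigotimes_{x\in\mathcal G}L^2(U,W_x\,d\eta)$, and rescale $F$ to have norm one. Let $R_x$ be the orthogonal projection onto $\mathcal S_{\theta_x}^\perp$ in the factor indexed by $x$, for the weighted inner product. Put
$$v_x=R_x\chi_xF.$$

When all variables but $\eta_x$ are fixed, $F$ is a multiple of a function covered by Proposition 3.1(2). Thus $R_xF=0$. For $x'\ne x$, the projection $R_{x'}$ commutes with $R_x\chi_x$, so $R_{x'}v_x=0$. Since $R_{x'}v_{x'}=v_{x'}$, the vectors $v_x$ are pairwise orthogonal, as in the Hoeffding–Efron–Stein decomposition [ES]. Each has norm at most one, so
$$\Big\|\sum_xv_x\Big\|\le\sqrt g. \tag{12}$$

Let $Z_x=Z-\chi_x$, which does not depend on $\eta_x$. For every integer $j$,
$$\mathbf 1_{\{Z>j\}}=\mathbf 1_{\{Z_x>j\}}+\chi_x\mathbf 1_{\{Z_x=j\}}.$$
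The projection $R_x$ annihilates $\mathbf 1_{\{Z_x>j\}}F$. Hence
$$\langle v_x,\mathbf 1_{\{Z>j\}}F\rangle=\|\mathbf 1_{\{Z_x=j\}}R_x\chi_xF\|^2\ge c\,\mathbf P(Z_x=j).$$
The inequality is (9), applied for each value of the other variables, together with $c\leq W_x\leq C$.

Sum over $x$, and use (12) and the Cauchy–Schwarz inequality. This gives $\sum_x\mathbf P(Z_x=j)\le C\sqrt g$ for every $j$. If $Z=j$, then every $Z_x$ equals $j$ or $j-1$. So $g\,\mathbf P(Z=j)\le2C\sqrt g$. With (11) and $g\ge cn$, this proves (10). ∎

**Corollary 3.3.** *Let $d=2$ and let $L$ be large enough. For every Borel set $J\subset[-E_0,E_0]$ and every measurable $h:J\to\mathbb R$,*
$$\mathbb E\sum_{k:\,E_k\in J}\big(\nu(\psi_k)-h(E_k)\big)^2\ \ge\ cn\ \mathbb E\,\#\{k:E_k\in J\}.$$

*Proof.* By (10), the set $\{|\nu-h(E)|\le\varepsilon\sqrt n\}$ has $\mu_{o,E}$-measure at most $C(2\varepsilon+n^{-1/2})$. By Lemma 2.1, this is less than half the total mass when $\varepsilon$ is a small constant and $n$ is large. Now apply (3). ∎

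**Remark 3.4.** The set $J$ may be arbitrarily small, and $h$ may be the mean nodal count at each energy. The fluctuations in Corollary 3.3 are therefore not caused by mixing different energies.

## Appendix A. Technical results

### A.1. On zeros of eigenvectors

**Fact A.1.** *Almost surely, no eigenvector of $H$ has a zero entry, and all eigenvalues are simple.*

*Proof.* Suppose that an eigenvector $f$ has support $S\ne\Lambda$. At a site $x\notin S$ adjacent to $S$, the equation $(Af)_x=0$ is a non-trivial linear condition on $f|_S$. So the pairs $(E,\mathbb Rf)$ in question lie in a manifold of dimension at most $|S|-1$. They determine $V|_S$ smoothly through (1). Hence $V|_S$ lies in a null subset of $\mathbb R^S$, and there are finitely many choices of $S$. Finally, an eigenspace of dimension at least two contains a non-zero vector with a zero entry. ∎

### A.2. Bound on the gradient of $\log|f|$

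**Lemma A.2.** *There is a constant $K_0$ such that, for all $o\in\Lambda$ and $|E|\le E_0$,*
$$\mu_{o,E}\Big(\sum_{\{x,y\}:\,x\sim y}\big|\log|f_x/f_y|\big|>K_0n\Big)\le e^{-n}.$$

*Proof.* Hadamard's inequality gives $|\det(H^o-E)|\le\prod_{x\ne o}(|V_x-E|+2d)$. By Assumption A, the density of $\mu_{o,E}$ with respect to $\prod_{x\neq o}df_x/|f_x|$ is then at most
$$C^n\prod_{x\in\Lambda}\omega_x,\qquad\omega_x=\big(1+|(Af)_x/f_x|\big)^{-\delta}.$$

Fix the signs of $f$ and the integers $\ell_x=\lfloor\log|f_x|\rfloor$. This defines a box of volume one in logarithmic coordinates. Put $\tau_x=\max_{y\sim x}(\ell_y-\ell_x)_+$. Let $y(x)$ maximize $\ell_y$ among the neighbors $y\ne o$ of $x$. We claim that the average of $\omega_x$ over $\log|f_{y(x)}|$ is at most $Ce^{-\delta\tau_x}$, whatever the other coordinates in the box.

Since $\delta<1$, we have $\sup_{b\in\mathbb R}\int_1^e|u+b|^{-\delta}du<\infty$. Together with $\omega_x\le1$, this bounds the average by $Ce^{-\delta(\ell_{y(x)}-\ell_x)_+}$. The claim follows, unless $x\sim o$ and $\ell_{y(x)}<-1-\log(4d)$. In that case $|(Af)_x|\ge1/2$, because $f_o=1$. Then $\omega_x\le\min(1,|2f_x|^\delta)\le Ce^{-\delta\tau_x}$, and the claim holds again.

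Sites in the same residue class modulo $3\mathbb Z^d$ have disjoint closed neighborhoods. Keep the factors $\omega_x$ in the class with the largest sum of the $\tau_x$, and bound the others by one. Let $\Gamma(\ell)$ be the sum of $|\ell_x-\ell_y|$ over all edges. Since $\Gamma(\ell)\le2d\sum_x\tau_x$, the box has measure at most $C^ne^{-c\Gamma(\ell)}$.

As $\ell_o=0$, the function $\ell$ is determined by its increments along a spanning tree. Thus $\sum_\ell e^{-c\Gamma(\ell)/2}\le C^n$. Summing also over the signs, we get $\mu_{o,E}(\Gamma>Kn)\le C^ne^{-cKn/2}$. This is at most $e^{-n}$ for large $K$, and we may take $K_0=K+d$. ∎

## Appendix B. Preliminaries for Theorem 3.2

We keep the notation of Section 3.1. Derivatives in the coordinates $(s,y)$ are called *tangential*, since they are tangent to $\{t=0\}$.

### B.1. Choice of the base point

**Lemma B.1.** *There is a point $(\eta^*,\theta^*)$ with $t=0$, $\Delta\ne0$, $f_{(4,0)}=1$ and the signs prescribed in Proposition 3.1(1), at which the tangential derivatives of $q$ have no common zero $\zeta\in\mathbb C^{15}\setminus\{0\}$.*

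*Proof.* Consider the following system for a complex function $\lambda$ on $S_1\cup\dots\cup S_4$:
$$\sum_{y\sim x,\ y\ne0}f_y(\lambda_y-\lambda_x)=0\qquad(x\in S_1\cup S_2\cup S_3), \tag{13}$$
$$\sum_{y\sim x}f_y(\lambda_y-\lambda_x)^2=0\qquad(x\in S_2\cup S_3). \tag{14}$$
We first find $f$ for which all its solutions are constant.

**• A degenerate choice.** Set $f=0$ on $S_1$. On $S_2\cup S_3\cup S_4$ set $f_x=M^{2|x|_1}$, except that the exponent is lowered by one at $(2,-1)$, at $(3,1)$, and at their images under rotations by right angles.

As $M\to\infty$, each $x\in S_2\cup S_3$ has two *preferred* neighbors whose weights dominate those of the other two. Off the axes, these are the two outward neighbors. For $(2,0)$ they are $(3,0)$ and $(2,1)$. For $(3,0)$ they are $(4,0)$ and $(3,-1)$. The other cases follow by rotation.

The edges from sites to their preferred neighbors connect all of $S_2\cup S_3\cup S_4$. Indeed, they contain the path
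$$(4,0),\,(3,0),\,(2,0),\,(2,1),\,(1,1),\,(1,2),\,(1,3),$$
and the edges from $(2,1)$ to $(3,1)$ and $(2,2)$. These cover all the sites with $x_1>0$ and $x_2\ge0$. The edge from $(3,0)$ to $(3,-1)$ joins this quadrant to the next one.

Suppose that non-constant solutions exist along a sequence $M\to\infty$. Normalize them by $\lambda_{(4,0)}=0$ and $\|\lambda\|=1$, and pass to a convergent subsequence. At $x\in S_2\cup S_3$, let $w_1\ge\dots\ge w_4$ be the weights of the neighbors, and let $z_1,\dots,z_4$ be the corresponding increments of $\lambda$. Eliminating $z_1$ between (13) and (14) gives
$$\sum_{i\ge2}\frac{w_i}{w_2}z_i^2+\frac{w_2}{w_1}\Big(\sum_{i\ge2}\frac{w_i}{w_2}z_i\Big)^2=0.$$
Here $w_3/w_2\to0$ and $0<w_2/w_1\le1$. So $z_2\to0$, and then $z_1\to0$ by (13). The limit of $\lambda$ is therefore constant on $S_2\cup S_3\cup S_4$. By (13), it takes the same value on $S_1$. This contradicts the normalization. We fix $M$ large enough that all solutions are constant.

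**• Perturbation.** Now set $f_{\pm e_1}=-\varepsilon$ and $f_{\pm e_2}=\varepsilon$, which is compatible with $t=0$ and any $s$. By compactness of the set of normalized $\lambda$, all solutions of (13)–(14) remain constant for small $\varepsilon>0$.

At $t=0$, the determinant $\Delta$ is affine in $s$. Its slope is the determinant of the block of (8) in the variables $(\lambda_x)_{x\in D\setminus\{0\}}$. Divide the row of each $v\in S_1$ by $f_v$ and let $\varepsilon\to0$. The limit is block triangular. One diagonal block is a positive diagonal matrix, and the other is a positive definite Dirichlet Laplacian on $S_2\cup S_3$. So the slope is non-zero for small $\varepsilon$, and we can choose $s$ with $\Delta\ne0$. Dividing $f$ by $f_{(4,0)}$ preserves all these properties.

**• Conclusion.** Given complex boundary values $\zeta$, let $(\lambda,\varphi)$ be the stationary point of $Q$ in the inner variables. A derivative of $q(\zeta)$ with respect to a parameter equals the same derivative of $Q$, evaluated at $(\lambda,\varphi)$.

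At $t=0$ we have $\partial_sQ=\varphi^2$. For $x\in S_2\cup S_3$, the derivative $\partial Q/\partial f_x$ is the left side of (14). So if all tangential derivatives of $q$ vanish at $\zeta$, then $\varphi=0$ and (14) holds. The stationarity equations then give (13). Hence $\lambda$ is constant, which means $\zeta=0$. ∎

### B.2. The differential equation

The following is an elimination argument of the kind used in the theory of holonomic functions [Z]. We count the constant $1$ among the minors of $m$.

**Lemma B.2.** *Near $(\eta^*,\theta^*)$ there is an operator*
$$\mathcal D=\partial_t^{\,p}+\sum_{j<p}\mathcal D_j\,\partial_t^{\,j},\qquad p\ge1,$$
*where the $\mathcal D_j$ are tangential differential operators with coefficients analytic in $(\eta,\theta)$, such that $\mathcal D(u\,e^{iq(\zeta)})=0$ for every minor $u$ of $m$ and every $\zeta\in\mathbb R^{15}$.*

*Proof.* Let $\mathcal O$ be the ring of germs of complex-valued analytic functions at $(\eta^*,\theta^*)$. Let $\mathcal A$ be the ring of tangential differential operators with coefficients in $\mathcal O$. The graded ring of $\mathcal A$, for the filtration by order, is a polynomial ring over the Noetherian ring $\mathcal O$. Hence $\mathcal A$ is left Noetherian.

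We claim that $\mathcal M=\mathcal O[\zeta]\,e^{iq}$ is a finitely generated $\mathcal A$-module. Write $\partial_l$ for the tangential derivatives. By Lemma B.1 and the Nullstellensatz, there is $k_0\ge2$ such that the linear map
$$(b_l)\longmapsto\sum_lb_l\,\partial_lq,$$
from tuples of homogeneous polynomials of degree $k_0-2$ in $\zeta$ to those of degree $k_0$, is onto at the base point. It therefore has an analytic right inverse nearby.

So every monomial in $\zeta$ of degree $k\ge k_0$ equals $\sum_lb_l\partial_lq$, with $b_l\in\mathcal O[\zeta]$ of degree $k-2$. Moreover,
$$b_l(\partial_lq)e^{iq}=-i\,\partial_l(b_le^{iq})+i(\partial_lb_l)e^{iq}.$$
By induction on the degree, the monomials of degree less than $k_0$, multiplied by $e^{iq}$, generate $\mathcal M$. This proves the claim.

Let $u_1,\dots,u_R$ be the minors of $m$, and put $w=(u_ae^{iq})_{a\le R}\in\mathcal M^R$. The module $\mathcal M^R$ is Noetherian and contains every $\partial_t^jw$. The increasing chain of submodules $\sum_{j<p}\mathcal A\,\partial_t^jw$ must stabilize. So, for some $p\ge1$, we have $\partial_t^pw\in\sum_{j<p}\mathcal A\,\partial_t^jw$. This is the required identity. It involves finitely many germs, so it holds on a neighborhood that does not depend on $\zeta$. ∎

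### B.3. Proof of Proposition 3.1

Choose $U$ and $\Theta$ small enough that the following hold on a neighborhood of $\overline U\times\Theta$: the sign conditions, $\Delta\ne0$, the absence of common zeros in Lemma B.1, and the identity of Lemma B.2. Part (1) then holds. Write $\mathcal D_\theta$ for the operator at a fixed $\theta$, and define the closed subspace
$$\mathcal S_\theta=\{G\in L^2(U;\mathbb C):\mathcal D_\theta G=0\text{ in the sense of distributions}\}.$$

**• Membership.** Put $Y=X+T^{\mathsf T}mT$, with eigenvalues $\gamma_j$. For $\varepsilon>0$, the Gaussian integral gives
$$\prod_j(\gamma_j+i\varepsilon)^{1/2}=\pi^{-N/2}e^{-i\pi N/4}\det(Y+i\varepsilon)\int_{\mathbb R^N}e^{i\xi^{\mathsf T}X\xi-\varepsilon|\xi|^2}\,e^{iq(T\xi)}\,d\xi.$$
In a basis in which $T$ is a coordinate projection, we see that $\det(Y+i\varepsilon)$ is a linear combination of minors of $m$, with coefficients independent of $\eta$. Differentiating under the integral, Lemma B.2 shows that $\mathcal D_\theta$ annihilates the right side. The left side converges uniformly to $F$ as $\varepsilon\to0$. Hence $F\in\mathcal S_\theta$.

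**• A non-vanishing property.** Let $\mathcal P$ be the compact set of pairs $(\alpha,\beta)$ of commuting real symmetric $15\times15$ matrices with $\alpha^2+\beta^2=I$. We claim that, for $(\alpha,\beta)\in\mathcal P$ and $\theta\in\Theta$, the function
$$G_{\alpha,\beta,\theta}(\eta)=\det(\alpha+\beta\,m(\eta,\theta))$$
does not vanish identically on $U\cap\{t=0\}$.

Suppose that it does. On a relatively open set where $\alpha+\beta m$ has maximal rank, we can choose a smooth real null vector $\zeta(\eta)\ne0$. The vector $(\zeta,m\zeta)$ then stays in the fixed subspace $\{(\beta v,-\alpha v):v\in\mathbb R^{15}\}$, and so do its tangential derivatives. The standard symplectic form vanishes on this subspace. Therefore
$$0=\zeta^{\mathsf T}\partial_l(m\zeta)-(m\zeta)^{\mathsf T}\partial_l\zeta=\zeta^{\mathsf T}(\partial_lm)\zeta\qquad\text{for all }l.$$
This contradicts the absence of common zeros, and the claim is proved. By compactness, the $L^1(U)$ norms of the functions $G_{\alpha,\beta,\theta}$ lie between two positive constants.

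**• The distance bound.** For fixed $\theta$ and $T$, both sides of the inequality in (9) are continuous in $X$. So we may assume that the form $X$ is non-degenerate on $\ker T$. A Schur complement then gives $F^2=\mathrm{const}\cdot\det(X'+m)$, with $X'$ real symmetric. Taking $\beta=(I+X'^2)^{-1/2}$ and $\alpha=\beta X'$, we get
$$F^2=b\,G_{\alpha,\beta,\theta},\qquad b\in\mathbb R\setminus\{0\}.$$

Rescale $F$ to have norm one. Then $|b|$ lies between two positive constants, so the functions $F^2$ are uniformly bounded and uniformly Lipschitz. It follows that the functions $F$ are uniformly $\frac12$-Hölder. Indeed, on a segment without zeros, $F$ has constant argument, because $F$ is continuous and $F^2$ is real. On a segment that contains a zero, $|F|$ is at most a constant times the square root of the length.

Suppose that no $\kappa>0$ works. Then there are normalized functions $F_j$, with parameters $(\alpha_j,\beta_j,\theta_j,b_j)$, such that $\operatorname{dist}(\chi F_j,\mathcal S_{\theta_j})\to0$. By compactness and the Arzelà–Ascoli theorem, we may assume that the parameters converge and that $F_j\to F$ uniformly. In the limit,
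$$F^2=b\,G_{\alpha,\beta,\theta}\ \text{ with }b\ne0,\qquad\mathcal D_\theta F=0,\qquad\mathcal D_\theta(\chi F)=0.$$

By the non-vanishing property, $F$ is non-zero at some point of $U\cap\{t=0\}$. Near this point it is a continuous square root of a non-vanishing analytic function, so it is analytic. Let $\delta_0$ be the Dirac mass in $t$. Since $\mathcal D_\theta$ is monic of order $p$ in $\partial_t$, near this point we have
$$\mathcal D_\theta(\chi F)=\chi\,\mathcal D_\theta F+F(0,s,y)\,\delta_0^{(p-1)}+\sum_{j<p-1}c_j(s,y)\,\delta_0^{(j)},$$
with smooth functions $c_j$. The coefficient of $\delta_0^{(p-1)}$ is not zero. This contradicts $\mathcal D_\theta(\chi F)=0$ and proves (9). ∎

## References

[ABB] L. Alon, R. Band, G. Berkolaiko, *Universality of nodal count distribution in large metric graphs*, arXiv:2106.06096.

[AM] M. Aizenman, S. Molchanov, *Localization at large disorder and at extreme energies: an elementary derivation*, Comm. Math. Phys. 157 (1993).

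[Be] G. Berkolaiko, *A lower bound for nodal count on discrete and metric graphs*, Comm. Math. Phys. 278 (2008).

[BGS] G. Blum, S. Gnutzmann, U. Smilansky, *Nodal domains statistics: a criterion for quantum chaos*, Phys. Rev. Lett. 88 (2002).

[BMM] D. Beliaev, M. McAuley, S. Muirhead, *Fluctuations of the number of excursion sets of planar Gaussian fields*, Probab. Math. Phys. 3 (2022).

[Bo] J. Bourgain, *On toral eigenfunctions and the random wave model*, Israel J. Math. 201 (2014).

[BS] E. Bogomolny, C. Schmit, *Percolation model for nodal domains of chaotic wave functions*, Phys. Rev. Lett. 88 (2002).

[BW] J. Buckley, I. Wigman, *On the number of nodal domains of toral eigenfunctions*, arXiv:1511.04382.

[DGLS] E. B. Davies, G. Gladwell, J. Leydold, P. Stadler, *Discrete nodal domain theorems*, Linear Algebra Appl. 336 (2001).

[DLL] Y. Dekel, J. R. Lee, N. Linial, *Eigenvectors of random graphs: nodal domains*, Random Structures Algorithms 39 (2011).

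[ES] B. Efron, C. Stein, *The jackknife estimate of variance*, Ann. Statist. 9 (1981).

[GMMS] S. Ganguly, T. McKenzie, S. Mohanty, N. Srivastava, *Many nodal domains in random regular graphs*, Comm. Math. Phys. 401 (2023).

[Gr] G. M. Graf, *Anderson localization and the space-time characteristic of continuum states*, J. Stat. Phys. 75 (1994).

[KS] H. Kunz, B. Souillard, *Sur le spectre des opérateurs aux différences finies aléatoires*, Comm. Math. Phys. 78 (1980).

[NS1] F. Nazarov, M. Sodin, *On the number of nodal domains of random spherical harmonics*, Amer. J. Math. 131 (2009).

[NS2] F. Nazarov, M. Sodin, *Fluctuations in the number of nodal domains*, arXiv:2006.07730.

[Pl] Å. Pleijel, *Remarks on Courant's nodal line theorem*, Comm. Pure Appl. Math. 9 (1956).

[STZ] C. Sabot, P. Tarrès, X. Zeng, *The vertex reinforced jump process and a random Schrödinger operator on finite graphs*, Ann. Probab. 45 (2017).

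[SW] B. Simon, T. Wolff, *Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians*, Comm. Pure Appl. Math. 39 (1986).

[Z] D. Zeilberger, *A holonomic systems approach to special functions identities*, J. Comput. Appl. Math. 32 (1990).
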